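# On the range property under the ω-rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** A λ-theory has the range property when every closed term, applied to closed terms, takes either one value or infinitely many. Polonsky refuted this property for $\mathcal H$, the theory that equates all unsolvable terms. We refute it for $\mathcal H\omega$, the closure of $\mathcal H$ under the ω-rule, and for every theory between $\mathcal H$ and the ω-closure of $\mathcal H+(\mathbf I=\mathbf J)$. Ranges of every finite size occur.

The counterexamples come from a characterization. To each function $f$ computable from the halting problem we attach a term $\Xi_f$. In all these theories, the range of $\Xi_f$ is finite exactly when $f$ is hyperimmune in an adaptive sense.

## Introduction

The range property is one of the oldest facts known about λ-definable maps. Modulo β-conversion, a closed term is either constant on closed terms or takes infinitely many values. The same holds in every recursively enumerable λ-theory [Bar93]. For different reasons, it also holds in the theory $\mathcal B$ of Böhm trees and in the observational theory $\mathcal H^*$ [Bar84, §20.2].

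Neither argument applies to the sensible theories that do not contain $\mathcal B$. Barendregt conjectured that $\mathcal H$ has the range property [Bar84, Conjecture 20.2.8], and the question became Problem 3 of the TLCA list. Intrigila and Statman proved a version for combinatory logic [IS11], but Polonsky disproved the conjecture itself [Pol12]. He obtained ranges of every finite size, and noted that his construction extends to some other sensible theories. David and Nour then gave sufficient conditions for a range to be infinite [DN14].

Among the theories of Barendregt's "kite" [Bar84, §17.4], the largest one not containing $\mathcal B$ is $\mathcal H\omega$. To our knowledge, its range property has remained undecided. A finite range stays finite when equations are added, so the difficulty is to show that the ω-rule does not merge all the values. There is no confluent reduction to appeal to, and provability in $\mathcal H\omega$ is $\Pi^1_1$-complete [IS06]. Böhm trees do not help either, since the values to be separated all have the same one.

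We prove that $\mathcal H\omega$ does not have the range property (Corollary 1.9). The failure persists if one also equates the identity $\mathbf I$ with its infinite η-expansion $\mathbf J$. Moreover, the common Böhm tree of our values is the single branch $\lambda y.y(\lambda y.y(\cdots))$.

Our starting point is Breuvart's characterization of the extensional approximable K-models that are fully abstract for $\mathcal H^*$ [Bre16]. His idea is that a term can follow an infinite chain in a model only if the widths along the chain are recursively bounded. Conversely, a recursive bound $g$ yields a term $\mathbf J_g$, a fixpoint driven by a counter, that does follow the chain.

We apply this idea to chains of arguments. A closed term is sent through a sequence of *gates* of widths $f(0),f(1),\dots$. A gate that is wider than the head normal form of the term either makes it unsolvable or turns it into one of $n$ projections. If the widths escape every effective bound, only $n+1$ outcomes remain. If they do not, a variant of $\mathbf J_g$ carries arbitrary data through all the gates.

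The plan of hiding the argument at infinity, and reducing it there to finitely many cases, is Polonsky's. We claim no novelty for the failure of the range property in $\mathcal H$ itself. The new points are the exact criterion (Theorem 1.8) and the separation of the values under the ω-rule.

For the separation we do not normalize infinitary proofs, as is done in [IS06]. We observe infinite runs of Krivine's machine [Kri07], in the manner of the poles of classical realizability [Kri09]. Running on infinite stacks makes the ω-rule immediate, and the argument of Milner's context lemma [Mil77] gives the congruence.

## 1. Preliminaries and result

### 1.1. Preliminaries

#### 1.1.1. λ-calculus

We follow [Bar84]. The set of closed terms is $\Lambda^0$. We use the terms
$$\mathbf I:=\lambda x.x,\qquad \Omega:=(\lambda x.xx)(\lambda x.xx),\qquad \Theta:=\mathbf A\mathbf A,\qquad \mathbf J:=\Theta\mathbf F,$$
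where $\mathbf A:=\lambda uv.v(uuv)$ and $\mathbf F:=\lambda uxy.x(uy)$. With $u_1,\dots,u_m,y$ fresh, we write
$$\mathbf K^mM:=\lambda u_1\dots u_m.M,\qquad \langle M_1,\dots,M_r\rangle:=\lambda y.\,yM_1\cdots M_r .$$
The notation $MN^{\sim m}$ stands for $M$ applied to $m$ copies of $N$.

The numerals $\underline k$ and the successor $\mathbf S$ are those of [Bar84, §6.2]. Finite sequences $s$ are identified with their numerical codes. We write $sj$ for $s$ extended by $j$, $\epsilon$ for the empty sequence, and $f{\restriction}t$ for $(f(0),\dots,f(t-1))$.

A term is *solvable* if its head reduction terminates, and the last term is then its *principal head normal form*. Unsolvability is preserved by substitution, by abstraction and by application to arguments. If a closed term has a head normal form $\lambda x_1\dots x_r.x_iN_1\cdots N_k$, we call $i$ its *index*.

**Proposition 1.1** ([Bar84, Theorems 8.1.6 and 8.4.13]). *Let $c\mapsto M_c$ be a partial recursive map from $\mathbb N$ to $\Lambda^0$. There is $G\in\Lambda^0$ such that $G\,\underline c=_\beta M_c$ when $M_c$ is defined, and $G\,\underline c$ is unsolvable otherwise.*

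Indeed, let $E$ be Kleene's enumerator, and let $H$ λ-define the map from $c$ to the code of $M_c$, with unsolvable values outside its domain. One takes $G:=\lambda c.\,Hc\,(\lambda xy.x)\,\mathbf I\,\mathbf I\,(E(Hc))$.

#### 1.1.2. λ-theories

A *λ-theory* is a congruence on terms that contains β-conversion. It is *closed under the ω-rule* if it proves $M=N$ whenever it proves $MZ=NZ$ for all $Z\in\Lambda^0$. We consider four theories.

- $\mathcal H$ is the least λ-theory equating all unsolvable terms.
- $\mathcal H\omega$ is the least λ-theory that contains $\mathcal H$ and is closed under the ω-rule.
- $\mathcal H_J\omega$ is the least λ-theory that contains $\mathcal H$ and $\mathbf I=\mathbf J$ and is closed under the ω-rule.
- $\mathcal H^*$ equates $M$ and $N$ when, for every context $C$, $C[M]$ is solvable iff $C[N]$ is.

**Proposition 1.2** ([Bar84, §16.2 and §17.2]).

1. *$\mathcal H^*$ contains $\mathcal H$ and $\mathbf I=\mathbf J$, and it is closed under the ω-rule.*
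2. *Solvable closed terms that are equal in $\mathcal H^*$ have the same index. Distinct numerals are distinct in $\mathcal H^*$.*
3. *Suppose $M=_{\mathcal H^*}wE_1\cdots E_k$ with $w$ a variable. Then $M$ has a principal head normal form $\lambda y_1\dots y_j.\,wN_1\cdots N_{k+j}$, where $N_i=_{\mathcal H^*}E_i$ for $i\le k$ and $N_{k+i}=_{\mathcal H^*}y_i$ for $i\le j$.*

Items 2 and 3 come from the description of $\mathcal H^*$ as equality of Böhm trees up to infinite η-expansion [Bar84, Theorem 16.2.7].

We thus have $\mathcal H\subseteq\mathcal H\omega\subseteq\mathcal H_J\omega\subseteq\mathcal H^*$. The middle inclusion is strict, because $\mathcal H\omega$ is contained in Morris's theory [BMPR16], which separates $\mathbf I$ from $\mathbf J$.

**Definition 1.3.** The *range* of $F\in\Lambda^0$ in a λ-theory $\mathcal T$ is the set of $\mathcal T$-classes of the terms $FM$, for $M\in\Lambda^0$. The theory has the *range property* if every range is a singleton or is infinite.

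### 1.2. Gates

We fix an integer $n\ge1$ and put $U_i:=\lambda x_1\dots x_n.x_i$ for $1\le i\le n$.

**Definition 1.4.** The *gate of width* $m\in\mathbb N$ is
$$\Gamma_m:=\lambda v.\;v\,P_1\cdots P_n\,\Omega^{\sim m}\,\mathbf I\,\Omega^{\sim m},\qquad\text{where}\quad P_i:=\lambda y_1\dots y_mz.\;z\,(\mathbf K^mU_i).$$
Given $f:\mathbb N\to\mathbb N$ and $M\in\Lambda^0$, we set $M^f_0:=M$ and $M^f_{t+1}:=\Gamma_{f(t)}M^f_t$.

The *width* of a solvable closed term with principal head normal form $\lambda x_1\dots x_r.x_iN_1\cdots N_k$ is $r+k+n$.

**Lemma 1.5.** *Let $N\in\Lambda^0$.*

1. *$\Gamma_mU_i=_\beta U_i$, and $\Gamma_mN$ is unsolvable if $N$ is.*
2. *If $N$ is solvable of width at most $m$, then $\Gamma_mN$ is unsolvable or β-equal to some $U_i$.*

*Proof.* We have
$$\Gamma_mU_i=_\beta P_i\,\Omega^{\sim m}\,\mathbf I\,\Omega^{\sim m}=_\beta\mathbf K^mU_i\,\Omega^{\sim m}=_\beta U_i.$$
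The second half of item 1 holds because $\Gamma_m$ applies $N$ to arguments.

For item 2, call $a_1,\dots,a_{n+2m+1}$ the arguments supplied by the gate. Thus $a_j=P_j$ for $j\le n$, $a_{n+m+1}=\mathbf I$, and all the others are $\Omega$. Let $\lambda x_1\dots x_r.x_iN_1\cdots N_k$ be the principal head normal form of $N$. Since $r\le m$, we get
$$\Gamma_mN=_\beta a_i\,N_1'\cdots N_k'\,a_{r+1}\cdots a_{n+2m+1}$$
for some closed $N'_1,\dots,N'_k$.

If $i>n$, then $a_i=\Omega$ because $i\le m$, and this term is unsolvable.

Otherwise $a_i=P_i$. Its $(m+1)$-th argument is $a_j$ with $j=r+m+1-k$, and $m\ge r+k+n$ gives $n<j\le 2m+1$. Hence
$$\Gamma_mN=_\beta a_j\,(\mathbf K^mU_i)\,a_{j+1}\cdots a_{n+2m+1}.$$
If $j=n+m+1$, this is β-equal to $U_i$. If not, $a_j=\Omega$ and the term is unsolvable. ∎

### 1.3. The result

In [Bre16], a function is hyperimmune when no total recursive function bounds it. A term that crosses a gate can learn the width of that gate, so our bounds must be allowed to depend on the earlier values.

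**Definition 1.6.** A function $f:\mathbb N\to\mathbb N$ is *adaptively hyperimmune* if there is no partial recursive function $g$ on finite sequences such that
$$\forall t\ge 0,\qquad g(f{\restriction}t)\text{ is defined}\quad\text{and}\quad f(t)\le g(f{\restriction}t).$$

We say that $f$ is $\Delta^0_2$ if it is computable from the halting problem.

**Example 1.7.**

1. Let $(\varphi_t)_t$ enumerate the partial recursive functions. Put $f(t):=1+\varphi_t(f{\restriction}t)$ when this is defined, and $f(t):=0$ otherwise. Then $f$ is $\Delta^0_2$ and adaptively hyperimmune.
2. If the $e$-th machine halts, let $f(2e):=1$ and let $f(2e+1)$ be its running time. Otherwise let both values be $0$. No total recursive function bounds $f$. Yet $f$ is not adaptively hyperimmune, because $f(2e+1)$ can be computed once $f(2e)$ is known.

In Definition 2.9 we attach a closed term $\Xi_f$ to each $\Delta^0_2$ function $f$. It carries its argument through the gates $\Gamma_{f(0)},\Gamma_{f(1)},\dots$ without ever showing it in its Böhm tree.

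**Theorem 1.8.** *Let $f$ be $\Delta^0_2$, and let $\mathcal T$ be a λ-theory with $\mathcal H\subseteq\mathcal T\subseteq\mathcal H_J\omega$. The following are equivalent:*

1. *$f$ is adaptively hyperimmune,*
2. *the range of $\Xi_f$ in $\mathcal T$ has exactly $n+1$ elements,*
3. *the range of $\Xi_f$ in $\mathcal T$ is finite.*

With Example 1.7(1), this gives the announced counterexamples.

**Corollary 1.9.** *The range property fails in $\mathcal H\omega$. More precisely, for each $k\ge2$ there is a closed term whose range has exactly $k$ elements in every λ-theory between $\mathcal H$ and $\mathcal H_J\omega$.*

## 2. Proof

We first give a method for proving that an equation does not hold in $\mathcal H_J\omega$ (Section 2.1). We then build $\Xi_f$, and relate the equation $\Xi_fM=\Xi_fN$ to the sequences $(M^f_t)_t$ and $(N^f_t)_t$ (Section 2.2). The implications of Theorem 1.8 follow:

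- $(1)\Rightarrow(2)$ is Theorem 2.11,
- $(2)\Rightarrow(3)$ is trivial,
- $(3)\Rightarrow(1)$ is Theorem 2.12.

### 2.1. Observing infinite runs

#### 2.1.1. Processes and traps

**Definition 2.1.** A *stack* is an infinite sequence $\pi=\pi_1\cdot\pi_2\cdots$ of closed terms. A *process* is a pair $M\star\pi$ of a closed term, called its *head*, and a stack. Processes reduce by
$$MN\star\pi\;\succ\;M\star N\cdot\pi,\qquad\qquad \lambda x.M\star N\cdot\pi\;\succ\;M[N/x]\star\pi .$$
Every process has exactly one successor, and hence one infinite *run*. We write $p\simeq q$ when the heads of $p$ and $q$ are equal in $\mathcal H^*$, and so are their stack entries at each position.

This machine performs head reduction [Kri07]. We use that fact in two forms.

**(M1)** If $M\star\pi\succ^*N\star\rho$, then $M\pi_1\cdots\pi_k=_\beta N\rho_1\cdots\rho_l$ for some $k,l$.

**(M2)** Let $V$ be closed. Suppose that $VQ_1\cdots Q_r$ has principal head normal form $\lambda y_1\dots y_j.\,wN_1\cdots N_l$, with $w$ free and the $y_i$ fresh. Then, for every substitution $\sigma$ of closed terms for variables,
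$$V\star Q_1\sigma\cdots Q_r\sigma\cdot y_1\sigma\cdots y_j\sigma\cdot\pi\;\succ^+\;w\sigma\star N_1\sigma\cdots N_l\sigma\cdot\pi .$$

**Definition 2.2.** A *trap* is a set $\mathcal P$ of processes such that:

- **(T1)** if $p\in\mathcal P$ and $p\simeq q$, then $q\in\mathcal P$;
- **(T2)** if $p\in\mathcal P$, then $p\succ^+q$ for some $q\in\mathcal P$;
- **(T3)** if $V\star\rho\in\mathcal P$, then $V\rho_1\cdots\rho_l$ is solvable for every $l\ge0$, and $V$ has index at least $3$.

A process is *caught* if its run meets $\mathcal P$.

**Theorem 2.3.** *Let $\mathcal P$ be a trap, and let $M,N$ be closed terms that are equal in $\mathcal H_J\omega$. Then, for every stack $\pi$, $M\star\pi$ is caught iff $N\star\pi$ is caught.*

#### 2.1.2. The theory of a trap

Fix a trap $\mathcal P$. By (T2),
$$\text{if }p\succ q,\text{ then }p\text{ is caught iff }q\text{ is caught.}\tag{2.1}$$
For closed terms, write $M\approx N$ when $M=_{\mathcal H^*}N$ and, for every $\pi$, $M\star\pi$ is caught iff $N\star\pi$ is. This is an equivalence relation.

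**Lemma 2.4.** *Let $M,N,P\in\Lambda^0$.*

1. *If $M\approx N$, then $MP\approx NP$ and $PM\approx PN$.*
2. *If $MZ\approx NZ$ for all $Z\in\Lambda^0$, then $M\approx N$.*

*Proof.* The required equalities in $\mathcal H^*$ hold because $\mathcal H^*$ is a congruence closed under the ω-rule. Every stack has the form $Z\cdot\pi$, and $MZ\star\pi\succ M\star Z\cdot\pi$. So (2.1) gives both item 2 and $MP\approx NP$.

It remains to prove $PM\approx PN$. Call *scheme* an expression $c=Q\star\tau$ formed like a process, except that its terms may contain one free variable $z$. We show by induction on $k$ that, for every scheme $c$, if $c[M/z]$ reaches $\mathcal P$ in $k$ steps, then $c[N/z]$ is caught.

- If $k=0$, then $c[N/z]\simeq c[M/z]$, and (T1) applies.
- Suppose that $k>0$ and that $Q$ is not $z$. Then $Q$ is an application or an abstraction. So there is a scheme $c'$ with $c[R/z]\succ c'[R/z]$ for every closed $R$. We apply the induction hypothesis to $c'$.
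- Suppose that $k>0$ and that $Q$ is $z$. The scheme $M\star\tau$ has the same instance at $M$ as $c$, and it falls under the previous case. Hence $M\star\tau[N/z]$ is caught. Since $M\approx N$, so is $N\star\tau[N/z]$, which is $c[N/z]$.

We conclude by taking $c=Pz\star\pi$, and then exchanging $M$ and $N$. ∎

**Lemma 2.5.** *All closed unsolvable terms are related by $\approx$.*

*Proof.* They are equal in $\mathcal H^*$. If $M\star\pi$ is caught, then (M1) and (T3) show that some $M\pi_1\cdots\pi_k$ is solvable, so $M$ is solvable. Thus no process with an unsolvable head is caught. ∎

**Lemma 2.6.** *We have $\mathbf I\approx\mathbf J$.*

*Proof.* Let $\lhd$ be the least relation on terms that relates each variable to itself, is compatible with abstraction and application, and satisfies
$$P\lhd P'\ \Rightarrow\ P\lhd\mathbf JP'.$$
It is reflexive and contained in $\mathcal H^*$. By induction on derivations, $P\lhd P'$ and $Q\lhd Q'$ imply $P[Q/x]\lhd P'[Q'/x]$. We extend $\lhd$ to processes componentwise.

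We claim that if $p\lhd p'$, then $p$ is caught iff $p'$ is caught. Call *peeling* a reduction
$$\mathbf JB\star C\cdot\rho\;\succ^+\;\lambda y.B(\mathbf Jy)\star C\cdot\rho\;\succ\;B(\mathbf JC)\star\rho\;\succ\;B\star\mathbf JC\cdot\rho.$$
The heads that are not displayed are
$$\mathbf J,\quad\Theta,\quad\mathbf A,\quad\lambda v.v(\Theta v),\quad\mathbf F\mathbf J,\quad\mathbf F,\quad\lambda xy.x(\mathbf Jy).$$
Each of them has index $1$ or $2$.

Let $p\lhd p'$, and consider the derivation relating the heads. If it ends with the rule for $\mathbf J$, then a peeling takes $p'$ to a process that is still related to $p$, with a shorter derivation for the heads. Otherwise the two heads have the same outer constructor, and the successors of $p$ and $p'$ are related.

So the run of $p'$ splits into peelings and single steps, with only finitely many consecutive peelings. Every process of the run of $p$ is related to an endpoint of one of these segments, and every endpoint is related to a process of the run of $p$.

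By (T1), if $p$ is caught then so is $p'$. The converse also follows from (T1) when the run of $p'$ meets $\mathcal P$ at an endpoint.

Suppose instead that it meets $\mathcal P$ at a process $q'$ strictly inside a peeling of $\mathbf JB\star C\cdot\rho$. Let $q=P\star C_0\cdot\rho_0$ be the related process in the run of $p$. By (T3), $q'$ is one of the two displayed intermediate processes. Hence $q'\simeq q$ or $q'\simeq PC_0\star\rho_0$. In both cases $q$ is caught, by (T1) and (2.1). This proves the claim.

Finally, for every stack $B\cdot\rho$,
$$\mathbf I\star B\cdot\rho\;\succ\;B\star\rho\;\lhd\;\mathbf JB\star\rho\;\succ\;\mathbf J\star B\cdot\rho.$$
The lemma follows from the claim, (2.1) and $\mathbf I=_{\mathcal H^*}\mathbf J$. ∎

*Proof of Theorem 2.3.* For arbitrary terms, write $M\sim N$ when $M\sigma\approx N\sigma$ for every substitution $\sigma$ of closed terms for variables. This equivalence relation agrees with $\approx$ on closed terms. It has the following properties.

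- It is compatible with application, by Lemma 2.4(1).
- It contains the β-axiom. Indeed, for a closed redex we have $(\lambda x.P)Q\star\pi\succ^2P[Q/x]\star\pi$, and (2.1) applies.
- It is closed under the ω-rule, by Lemma 2.4(2).
- It is compatible with abstraction. If $M\sim N$ and $Z$ is closed, the β-axiom gives $(\lambda x.M)Z\sim M[Z/x]\sim N[Z/x]\sim(\lambda x.N)Z$, and the ω-rule applies.
- It equates all unsolvable terms, by Lemma 2.5, and it equates $\mathbf I$ and $\mathbf J$, by Lemma 2.6.

So $\sim$ is a λ-theory containing $\mathcal H_J\omega$. ∎

### 2.2. The term $\Xi_f$

#### 2.2.1. The limit of a recursive sequence

Let $\Phi=(\Phi_k)_{k\ge0}$ be a recursive sequence of closed terms. For $M\in\Lambda^0$, put $M^\Phi_0:=M$ and $M^\Phi_{k+1}:=\Phi_kM^\Phi_k$. Take $G$ with $G\,\underline k=_\beta\Phi_k$ (Proposition 1.1), and define
$$W:=\lambda wcxy.\;y\,\big(w\,w\,(\mathbf Sc)\,(Gcx)\big),\qquad\qquad L_\Phi:=W\,W\,\underline0.$$
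For a variable $w$ we have
$$W\,w\,\underline k\,M^\Phi_k=_\beta\big\langle\, w\,w\,\underline{k+1}\,M^\Phi_{k+1}\big\rangle.\tag{2.2}$$
In particular, every $L_\Phi M$ has the Böhm tree $\lambda y.y(\lambda y.y(\cdots))$.

**Proposition 2.7.** *Let $M,N\in\Lambda^0$.*

1. *If $M^\Phi_k=_{\mathcal H}N^\Phi_k$ for some $k$, then $L_\Phi M=_{\mathcal H}L_\Phi N$.*
2. *If $L_\Phi M=_{\mathcal H_J\omega}L_\Phi N$, then $M^\Phi_k=_{\mathcal H^*}N^\Phi_k$ for some $k$.*

*Proof.* By (2.2), $L_\Phi M$ is β-equal to $WW\underline kM^\Phi_k$ surrounded by $k$ pairs of brackets $\langle\cdot\rangle$. The same holds for $N$, and item 1 follows.

For item 2, let $\iota:=\mathbf I\cdot\mathbf I\cdots$ and define
$$p_k:=W\star W\cdot\underline k\cdot M^\Phi_k\cdot\iota,\qquad\qquad\mathcal P:=\{p\mid p\simeq p_k\text{ for some }k\}.$$

*The set $\mathcal P$ is a trap.* Condition (T1) holds by definition. For (T3), the term $W$ has index $4$. The terms $W$, $WW$ and $WW\underline k$ are solvable, and so is each $WW\underline kM^\Phi_k\mathbf I^{\sim l}$ by (2.2).

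For (T2), let $p=V\star V'\cdot C\cdot Y\cdot B\cdot\rho\simeq p_k$, and let $w$ be a variable. By (2.2),
$$V\,w\,C\,Y\,B=_{\mathcal H^*}w\,w\,\underline{k+1}\,M^\Phi_{k+1}.$$
By Proposition 1.2(3), the left-hand side has a principal head normal form $\lambda y_1\dots y_j.\,wN_1\cdots N_{3+j}$. The terms $N_1,\dots,N_{3+j}$ are respectively equal in $\mathcal H^*$ to
$$w,\quad\underline{k+1},\quad M^\Phi_{k+1},\quad y_1,\ \dots,\ y_j.$$
Let $\sigma$ send $w$ to $V'$ and each $y_i$ to $\rho_i$. Then (M2) gives
$$p\;\succ^+\;V'\star N_1\sigma\cdots N_{3+j}\sigma\cdot\rho_{j+1}\cdot\rho_{j+2}\cdots\;\simeq\;p_{k+1}.$$

*The run of $L_\Phi N\star\iota$.* The process $L_\Phi M\star\iota$ reaches $p_0$, so it is caught. By Theorem 2.3, $L_\Phi N\star\iota$ is caught too.

The run of $L_\Phi N\star\iota$ consists of rounds. Round $k$ starts from $WWCY\star\iota$, with $C=_\beta\underline k$ and $Y=_\beta N^\Phi_k$. The next round starts from $Q\star\iota$, where $Q:=WW(\mathbf SC)(GCY)$. The successive heads in round $k$ are
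$$WWCY,\quad WWC,\quad WW,\quad W,\quad\lambda cxy.y(\cdots),\quad\lambda xy.y(\cdots),\quad\lambda y.yQ,\quad\mathbf IQ,\quad\mathbf I.$$
Their indices are $1,2,3,4,3,2,1,1,1$.

By Proposition 1.2(2), only the fourth process of a round can belong to $\mathcal P$. Hence, for some $k$ and $l$,
$$W\star W\cdot\underline k\cdot N^\Phi_k\cdot\iota\;\simeq\;p_l.$$
Comparing the numerals gives $k=l$, and therefore $N^\Phi_k=_{\mathcal H^*}M^\Phi_k$. ∎

#### 2.2.2. Guessing the halting problem

The sequence of gates $(\Gamma_{f(t)})_t$ need not be recursive. We simulate it by a recursive sequence that keeps one copy of the argument for each guess about the halting problem. The copies attached to wrong guesses eventually become unsolvable.

Let $\chi$ be the characteristic function of the halting problem. A binary word $s$ is *plausible* if, for each $e<|s|$:

- when $s(e)=1$, the $e$-th machine halts;
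- when $s(e)=0$, the $e$-th machine does not halt within $|s|$ steps.

The set of plausible words is recursively enumerable. Moreover, $\chi$ is the only infinite binary sequence all of whose prefixes are plausible.

Fix an oracle machine that, with oracle $\chi$, prints $f(0),f(1),\dots$ in this order. We may assume that it prints at most one value per step, and that its first $k$ steps read only the first $k$ bits of the oracle. Put $\Psi_s:=\Gamma_m$ if, on an oracle beginning with $s$, the machine prints $m$ at step $|s|$. Put $\Psi_s:=\mathbf I$ otherwise.

By Proposition 1.1, there is $R\in\Lambda^0$ such that $R\,\underline s=_\beta\Psi_s$ if $s$ is plausible, and $R\,\underline s$ is unsolvable if not. For $M\in\Lambda^0$ and $b\in\{0,1\}$, set
$$M[\epsilon]:=M,\qquad\qquad M[sb]:=R\,\underline s\,M[s].$$

**Lemma 2.8.** *Let $M,N\in\Lambda^0$.*

1. *If $M^f_t=_{\mathcal H}N^f_t$ for some $t$, then there is $k$ such that $M[s]=_{\mathcal H}N[s]$ for all $s$ of length $k$.*
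2. *If there is $k$ such that $M[s]=_{\mathcal H^*}N[s]$ for all $s$ of length $k$, then $M^f_t=_{\mathcal H^*}N^f_t$ for some $t$.*

*Proof.* Let $t(k)$ be the number of values printed before step $k$ with oracle $\chi$. The function $k\mapsto t(k)$ is unbounded, and
$$M[\chi{\restriction}k]=_\beta M^f_{t(k)}\quad\text{for every }M\in\Lambda^0.$$
Item 2 follows by taking $s=\chi{\restriction}k$.

For item 1, let $T$ be the set of words $s$ such that $M[s]\neq_{\mathcal H}N[s]$. It is closed under prefixes. If $sb\in T$, then $s$ is plausible, since otherwise $M[sb]$ and $N[sb]$ would both be unsolvable. So the only possible infinite branch of $T$ is $\chi$.

But $\chi{\restriction}k\notin T$ as soon as $t(k)\ge t$. By König's lemma, $T$ is finite. Any $k$ larger than the lengths of its elements is suitable. ∎

**Definition 2.9.** List the binary words of each length in lexicographic order, and take a variable $x_s$ for each word $s$. Let
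$$\Phi_k:=\lambda p.\;p\,\Big(\lambda(x_s)_{|s|=k}.\;\big\langle R\,\underline s\,x_s\big\rangle_{|s|=k,\ b\in\{0,1\}}\Big).$$
The tuple has one entry for each word $sb$ of length $k+1$. The sequence $\Phi$ is recursive, and we define
$$\Xi_f:=\lambda x.\;L_\Phi\langle x\rangle.$$

**Proposition 2.10.** *Let $M,N\in\Lambda^0$.*

1. *If $M^f_t=_{\mathcal H}N^f_t$ for some $t$, then $\Xi_fM=_{\mathcal H}\Xi_fN$.*
2. *If $\Xi_fM=_{\mathcal H_J\omega}\Xi_fN$, then $M^f_t=_{\mathcal H^*}N^f_t$ for some $t$.*

*Proof.* By induction on $k$, we have $\langle M\rangle^\Phi_k=_\beta\langle M[s]\rangle_{|s|=k}$. Two tuples of closed terms of the same length are equal in a λ-theory iff their entries are. So each item follows from the corresponding items of Proposition 2.7 and Lemma 2.8. ∎

### 2.3. Hyperimmunity implies a finite range

**Theorem 2.11.** *Let $f$ be $\Delta^0_2$ and adaptively hyperimmune. Then every $\Xi_fM$ with $M\in\Lambda^0$ is equal in $\mathcal H$ to one of*
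$$\Xi_fU_1,\ \dots,\ \Xi_fU_n,\ \Xi_f\Omega,$$
*and these $n+1$ terms are pairwise distinct in $\mathcal H_J\omega$.*

*Proof.* By Lemma 1.5(1), for every $t$ we have $(U_i)^f_t=_\beta U_i$ and $\Omega^f_t=_{\mathcal H}\Omega$. The terms $U_1,\dots,U_n,\Omega$ are pairwise distinct in $\mathcal H^*$. Proposition 2.10(2) therefore gives the second assertion.

Now let $M\in\Lambda^0$. If some $M^f_t$ is unsolvable, then $\Xi_fM=_{\mathcal H}\Xi_f\Omega$ by Proposition 2.10(1).

Suppose that every $M^f_t$ is solvable. For a sequence $s=(m_0,\dots,m_{t-1})$, let $g(s)$ be the width of
$$\Gamma_{m_{t-1}}(\cdots(\Gamma_{m_0}M)\cdots),$$
and leave $g(s)$ undefined if this term is unsolvable. Head reduction computes $g$, so $g$ is partial recursive. It is defined on every $f{\restriction}t$.

By adaptive hyperimmunity, $f(t)>g(f{\restriction}t)$ for some $t$. Since $M^f_{t+1}$ is solvable, Lemma 1.5(2) gives $M^f_{t+1}=_\beta U_i$ for some $i$. Hence $\Xi_fM=_{\mathcal H}\Xi_fU_i$, by Proposition 2.10(1). ∎

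### 2.4. A finite range implies hyperimmunity

**Theorem 2.12.** *If $f$ is $\Delta^0_2$ and not adaptively hyperimmune, then the range of $\Xi_f$ is infinite in $\mathcal H_J\omega$, and hence in every smaller λ-theory.*

*Proof.* Let $g$ be a partial recursive function with $f(t)\le g(f{\restriction}t)$ for all $t$. We adapt the term $\mathbf J_g$ of [Bre16]. Our term offers one continuation for each width allowed by $g$, and lets the gate select the right one.

When $g(s)$ is defined, put
$$G_s:=\lambda u\,l\,x_1\dots x_n.\;x_1\,A_0\cdots A_{g(s)}\,l,\qquad\text{where}\quad A_j:=\mathbf K^{g(s)+j+3}\big(u\,\underline{sj}\,l\big).$$
Take $G'$ with $G'\underline s=_\beta G_s$ (Proposition 1.1), and let $D:=\Theta(\lambda uc.\,G'c\,u)$. For closed $Z$, we get
$$D\,\underline s\,Z=_\beta\lambda x_1\dots x_n.\;x_1\,A'_0\cdots A'_{g(s)}\,Z,\qquad\text{where}\quad A'_j:=\mathbf K^{g(s)+j+3}\big(D\,\underline{sj}\,Z\big).\tag{2.3}$$

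If $m\le g(s)$, then
$$\begin{aligned}\Gamma_m(D\,\underline s\,Z)&=_\beta P_1\,A'_0\cdots A'_{g(s)}\,Z\,\Omega^{\sim m}\,\mathbf I\,\Omega^{\sim m}\\&=_\beta A'_m\,(\mathbf K^mU_1)\,A'_{m+1}\cdots A'_{g(s)}\,Z\,\Omega^{\sim m}\,\mathbf I\,\Omega^{\sim m}\\&=_\beta D\,\underline{sm}\,Z.\end{aligned}$$
The last step holds because $A'_m$ has exactly $1+(g(s)-m)+1+(2m+1)=g(s)+m+3$ arguments. By induction on $t$,
$$(D\,\underline\epsilon\,Z)^f_t=_\beta D\,\underline{f{\restriction}t}\,Z.$$

By (2.3), $Z$ can be recovered at every stage:
$$D\,\underline s\,Z\;(\lambda y_0\dots y_{g(s)}z.z)\;\mathbf I^{\sim(n-1)}=_\beta Z.$$
So for $k\ne k'$, the terms $(D\,\underline\epsilon\,\underline k)^f_t$ and $(D\,\underline\epsilon\,\underline{k'})^f_t$ are distinct in $\mathcal H^*$ for every $t$. By Proposition 2.10(2), the terms $\Xi_f(D\,\underline\epsilon\,\underline k)$, for $k\in\mathbb N$, are pairwise distinct in $\mathcal H_J\omega$. ∎

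This completes the proof of Theorem 1.8.

### 2.5. Perpendicular lines

Modulo Böhm trees, a binary term that is constant on two perpendicular lines is constant everywhere [Bar84, §14.4]. Statman and Barendregt refuted this for closed terms modulo β [SB99]. Proposition 2.7 refutes it for the theories considered here.

**Corollary 2.13.** *There is $F\in\Lambda^0$ such that*
$$FZ\Omega=_{\mathcal H}F\Omega\Omega=_{\mathcal H}F\Omega Z\quad\text{for all }Z\in\Lambda^0,\qquad\text{but}\qquad F\,\mathbf I\,\mathbf I\ne_{\mathcal H_J\omega}F\Omega\Omega.$$

*Proof.* Let $\Phi_k:=\lambda p.\,p(\lambda xy.\langle xy,yx\rangle)$ for all $k$, and let $F:=\lambda xy.\,L_\Phi\langle x,y\rangle$. Then
$$\langle Z,\Omega\rangle^\Phi_k=_{\mathcal H}\langle Z\Omega^{\sim k},\Omega\rangle.$$
The term $Z\Omega^{\sim k}$ is unsolvable if $Z$ is unsolvable, or if $k$ is at least the index of $Z$. So Proposition 2.7(1) gives the first equality, and the second is symmetric.

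For every $k$, we have $\langle\mathbf I,\mathbf I\rangle^\Phi_k=_\beta\langle\mathbf I,\mathbf I\rangle$ and $\langle\Omega,\Omega\rangle^\Phi_k=_{\mathcal H}\langle\Omega,\Omega\rangle$. These pairs are distinct in $\mathcal H^*$, so Proposition 2.7(2) gives the inequality. ∎

## Conclusion

Adding the ω-rule to $\mathcal H$ does not restore the range property, even together with $\mathbf I=\mathbf J$. For the terms $\Xi_f$, none of these additions changes the size of the range. That size depends only on whether $f$ escapes every adaptive recursive bound. Example 1.7(2) shows that ordinary hyperimmunity would not be the right condition here.

We have not characterized the sensible theories that have the range property. They are closed under intersection: a range that is finite in the intersection is a singleton in each of the theories. So there is a least one, and it is contained in $\mathcal B$. By Theorem 2.11, it proves $\Xi_fU_1=\Xi_f\Omega$ for every adaptively hyperimmune $\Delta^0_2$ function $f$, and it is therefore not contained in $\mathcal H_J\omega$. We leave its description open.
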